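\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[All moments of the triangular operator]{Multinomial formulas for all moments of the triangular operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Sniady evaluated the moments $\phi[(T^k(T^*)^k)^n]$ of the triangular operator $T$ of Dykema and Haagerup. We express every $*$-moment of $T$ as a positive sum of single multinomial coefficients, and we extend this formula to all rotation invariant DT-operators. We also find the largest moment among words of given length and given number of peaks, both for $T$ and for the circular operator. The circular case settles a conjecture of Kemp, Mahlburg, Rattan and Smyth.
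\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
The triangular operator $T$ is the limit of large upper triangular Gaussian matrices. Confirming a conjecture of Dykema and Haagerup \cite{DH}, \'Sniady \cite{S03} proved that
\begin{equation}\label{eq:sniady}
\phi\big[\big(T^k(T^*)^k\big)^n\big]=\frac{n^{nk}}{(nk+1)!}.
\end{equation}
Up to a cyclic rotation, every nonempty word with a nonzero moment has the form
\begin{equation}\label{eq:word}
w=T^{k_1}(T^*)^{l_1}\cdots T^{k_n}(T^*)^{l_n},\qquad k_i,l_i\ge1,\quad \sum k_i=\sum l_i=N .
\end{equation}
Our main result, Theorem \ref{thm:main}, covers all these words:
\begin{equation}\label{eq:allT}
(N+1)!\,\phi(w)=\sum_{\pi}\binom{N+1}{m_1(\pi),\dots,m_n(\pi)} .
\end{equation}
Here $\pi$ runs over the noncrossing pairings of $w$. Each of them folds $w$ into a tree, and $m_i(\pi)$ is the number of vertices that lie below the $i$-th peak and below no higher one, with ties broken arbitrarily. If $k_i=l_i$ for all $i$, the sum is the number of maps $\{1,\dots,N+1\}\to\{1,\dots,n\}$ satisfying explicit inequalities (Theorem \ref{thm:products}), and \eqref{eq:sniady} is a special case.

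The same formulas hold for every rotation invariant DT-operator $Z$, once $1/m!$ is replaced by the coefficient $h_m$ of an explicit series $H$. For instance, \eqref{eq:sniady} becomes
\begin{equation}\label{eq:power}
\phi\big[\big(Z^k(Z^*)^k\big)^n\big]=\frac1n\,[z^{nk+1}]\,H(z)^n .
\end{equation}

Our second result, Theorem \ref{thm:max}, shows that \eqref{eq:sniady} is the equality case of an optimal bound. Write $N=nk+r$ with $0\le r<n$. Then every word \eqref{eq:word} satisfies
\begin{equation}\label{eq:bound}
\phi(w)\le\phi\Big[\big(T^k(T^*)^k\big)^{n-r}\big(T^{k+1}(T^*)^{k+1}\big)^{r}\Big].
\end{equation}
Multiplied by $(N+1)!$, the right-hand side counts the maps $\{1,\dots,N+1\}\to\{1,\dots,n\}$ that send at most $jk+\max(0,j-n+r)$ points into $\{1,\dots,j\}$, for each $j<n$. For $r=0$ there are $n^N$ of them. We prove \eqref{eq:bound} for the circular operator as well, where it was conjectured by Kemp, Mahlburg, Rattan and Smyth \cite[Conjecture 1.9]{KMRS}.

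Section \ref{sec:def} contains the definitions. Section \ref{sec:main} derives the results from two statements whose proofs are deferred to Section \ref{sec:tech}. Section \ref{sec:multi} writes out some of the resulting multinomial formulas.

\subsection{Triangular operator $T$---earlier work}
Dykema and Haagerup \cite{DH} showed that $(N+1)!\,\phi(w)$ is the total number of linear extensions of the trees mentioned above, and they gave a recursion for it. Dykema and Yan \cite{DY} proved that the generating function is rational for each $n$ and computed it for $n\le4$. Aagaard and Haagerup \cite{AH} found a second proof of \eqref{eq:sniady}.

The closest result to ours is \'Sniady's bijection \cite{S06}. It counts by generalized parking functions the moments of the words whose consecutive exponents are $l_m,\dots,l_1,l_1,\dots,l_m$, with $l_1\le\dots\le l_m$. For the operator $T$, our Proposition \ref{prop:rec} can also be deduced from \cite[Theorems 2 and 3]{S03}, and separating the vertices comparable with the root is an idea used in \cite{S06}. We iterate this step, choosing a new root each time, and we prove it by a method that is not specific to $T$.

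That method rests on a loop equation. Eynard and Orantin \cite{EO} used loop equations to express the mixed traces of the two-matrix model through its two-point function, and Eynard and Prats Ferrer \cite{EP} related such traces to triangular Gaussian integrals. The principle that words with one peak determine all the others is thus due to Eynard and Orantin. Their formula is a signed expression for a generating function. We need positive formulas for individual moments.

For the circular operator, the moments count noncrossing pairings. The authors of \cite{KMRS} proved \eqref{eq:bound} for $r=0$ and for monotone exponents. They also obtained the reduction to $k_i=l_i$, which Theorem \ref{thm:sym} extends to our setting. The circular case of Theorem \ref{thm:products} with increasing exponents is due to Schumacher and Yan \cite{SY}.

\section{DT-operators, words and trees}\label{sec:def}

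\subsection{DT-operators}
Let $\mu$ be a compactly supported, rotation invariant probability measure on $\C$. Let $T_d$ be a strictly upper triangular $d\times d$ matrix whose entries above the diagonal are independent centered complex Gaussians of variance $1/d$. Put
$$Z_d=\diag(\lambda_1,\dots,\lambda_d)+T_d,$$
where the $\lambda_i$ have law $\mu$ and are independent of each other and of $T_d$.

Write $\tr=\frac1d\Tr$. By \cite{DH}, the $*$-moments of $Z_d$ with respect to $\E\tr$ converge to those of a bounded operator $Z$ in a von Neumann algebra with a faithful normal tracial state $\phi$. This is the $\mathrm{DT}(\mu,1)$-operator, and the other $\mathrm{DT}(\mu,c)$-operators are obtained by scaling. For $\mu=\delta_0$ we get $Z=T$. For the uniform measure on the unit disc we get the circular operator.

The matrices $e^{i\theta}Z_d$, $\overline{Z_d}$ and, after reversing the basis, $Z_d^*$ all have the law of $Z_d$. Hence the moments are real, they are unchanged when $Z$ and $Z^*$ are exchanged, and they vanish unless $Z$ and $Z^*$ occur equally often. Define
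$$H(z)=\sum_{m\ge0}h_mz^m=\exp\int\frac{z\dd\mu(\zeta)}{1-z|\zeta|^2}.$$
Always $h_0=h_1=1$. For $T$ we have $h_m=1/m!$, and for the circular operator $h_m=1$.

\begin{lemma}[cf.\ {\cite[Lemma 7.2]{DH}}]\label{lem:one}
We have $\phi(Z^m(Z^*)^m)=h_{m+1}$ for all $m\ge0$.
\end{lemma}
\begin{proof}
An entry of $(1-xZ_d)^{-1}$ is a sum over strictly increasing paths of indices. Each step contributes $x$ times an entry of $T_d$, and each index $i$ contributes $(1-x\lambda_i)^{-1}$. Distinct paths are orthogonal. Summing over the set of visited indices gives, as formal series,
$$1+xy\,\E\tr\big[(1-xZ_d)^{-1}(1-yZ_d^*)^{-1}\big]=\Big(1+\frac{xy}{d}\int\frac{\mathrm d\mu(\zeta)}{(1-x\zeta)(1-y\bar\zeta)}\Big)^d .$$
By rotation invariance the right-hand side tends to $H(xy)$.
\end{proof}

\subsection{Words}
We write $U$ for $Z$ and $D$ for $Z^*$. A word is drawn as a path starting at height $0$, with $U$ a step up and $D$ a step down. It is \emph{balanced} if it ends at height $0$, and then $|w|$ denotes its number of letters $U$. We put $A_k=U^kD^k$.

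A \emph{corner} of a balanced word is a position between two cyclically consecutive letters; the empty word has one corner. A \emph{peak} is a corner preceded by $U$ and followed by $D$. A \emph{bracket} in a word is an occurrence of a factor $UQD$ with $Q$ balanced, possibly empty.

\subsection{Noncrossing pairings and cells}
Let $\NC_2(w)$ be the set of noncrossing pairings of the letters of $w$ in which every line joins a $U$ to a $D$. Write $w$ on the sides of a polygon and glue the sides paired by $\pi\in\NC_2(w)$. The result is a tree with $|w|+1$ vertices. Only corners of equal height are glued, so the vertices have heights. A vertex lies \emph{below} another if it can be reached from it by zero or more descending edges.

Rank the peaks of $w$ by decreasing height, breaking ties in any way that does not depend on $\pi$. Every vertex lies below some peak, and we assign it to the first such peak. The vertices assigned to the $i$-th peak form its \emph{cell}. We denote the size of this cell, which may be zero, by $m_i(\pi)$. Thus $\sum_i m_i(\pi)=|w|+1$.

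\begin{example}
The word $U^2D^2U^2D^2$ has three pairings. Their trees are shaped like the letters V, X and $\Lambda$, and the cell sizes are $(3,2)$, $(4,1)$ and $(5,0)$. Formula \eqref{eq:allT} gives $10+5+1=2^4$.
\end{example}

\section{The main result}\label{sec:main}

\subsection{A commutation identity}
The next identity drives all the computations. It is proved in Section \ref{sec:loop}.

\begin{theorem}\label{thm:comm}
For every word $P$ and every $c\ge1$,
\begin{equation}\label{eq:comm}
\phi(PDU^c)-\phi(DPU^c)=\sum_{P=P_1UP_2}\big[\phi(P_1U^c)\phi(P_2)-\phi(P_1)\phi(P_2U^c)\big].
\end{equation}
\end{theorem}

The negative terms disappear when the word is read from its highest point.

\begin{proposition}\label{prop:rec}
Let $w$ be a balanced word whose path never rises above height $0$. Then
\begin{equation}\label{eq:rec}
\phi(w)=\sum_{\F}h_{m(\F)}\prod_{UQD\in\F}\phi(Q),\qquad m(\F)=|w|+1-\sum_{UQD\in\F}(|Q|+1),
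\end{equation}
where $\F$ runs over all families of disjoint brackets in $w$, including the empty family.
\end{proposition}
\begin{proof}
We use induction on $|w|$ and, for fixed $|w|$, on the number of letters $D$ that have a $U$ somewhere to their left. If there is no such letter, then $w=D^{|w|}U^{|w|}$ has no brackets and Lemma \ref{lem:one} applies.

Otherwise write $w=PDU^c$ with $c\ge1$. No balanced prefix of $P$ is followed by $U$, so \eqref{eq:comm} reads
$$\phi(w)=\phi(DPU^c)+\sum_{P=P_1UQ}\phi(P_1U^c)\phi(Q),$$
where $Q$ may be assumed balanced. The inductive hypothesis applies to $DPU^c$ and to $P_1U^c$. The first term accounts for the families in $w$ that avoid the last $D$. The term indexed by $P=P_1UQ$ accounts for the families whose last bracket is $UQD$. In both cases $m(\F)$ is preserved.
\end{proof}

\subsection{The formula for all moments}
\begin{theorem}\label{thm:main}
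For every rotation invariant DT-operator $Z$ as above and every nonempty balanced word $w$ with $n$ peaks,
$$\phi(w)=\sum_{\pi\in\NC_2(w)}h_{m_1(\pi)}\cdots h_{m_n(\pi)} .$$
\end{theorem}
\begin{proof}
Extend the ranking to all corners, still by decreasing height, and assign each vertex to the first corner that it lies below. A corner that is not a peak has a higher neighbour, so it receives nothing. Since $h_0=1$, it suffices to prove the formula with the product taken over all corners. In this form it also holds for the empty word, because $h_1=1$. We use induction on $|w|$.

Rotate $w$ so that it starts at the first corner of the ranking, which we call the root. Given $\pi$, let $\F$ consist of the brackets delimited by the outermost among those lines of $\pi$ that open with $U$. All lines outside these brackets open with $D$. Conversely, deleting any family of disjoint brackets leaves a balanced word that stays at heights $\le0$. Such a word has exactly one noncrossing pairing in which all lines open with $D$. So choosing $\pi$ amounts to choosing $\F$ and a pairing $\pi_Q\in\NC_2(Q)$ for each $UQD\in\F$.

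The vertices outside the trees of the $\pi_Q$ are reached from the root by descending edges, and there are $m(\F)$ of them. Each tree $\pi_Q$ is attached to this part by one edge that ascends into it. Hence the cell of the root has size $m(\F)$, and a vertex of the tree $\pi_Q$ lies below vertices of that tree only.

The remaining cells are therefore the cells of the $\pi_Q$ for the induced ranking, in which the two ends of $Q$ merge into one corner with the earlier of their ranks. This ranking does not depend on $\pi_Q$. Summing over the $\pi_Q$ by the inductive hypothesis gives the right-hand side of \eqref{eq:rec}.
\end{proof}

\subsection{Products of the operators $A_k$}
Write $m_{[i,j]}=m_i+\dots+m_j$, and likewise $k_{[i,j]}$. Let $k_1,\dots,k_n\ge0$ have sum $N$. Call a sequence of nonnegative integers $(m_1,\dots,m_n)$ with sum $N+1$ \emph{admissible} for $(k_1,\dots,k_n)$ if the following hold for every $j<n$:
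\begin{enumerate}
\item[(i)] there is an $i\le j$ with $m_{[i,j]}\le k_{[i,j]}$;
\item[(ii)] the largest such $i$ satisfies $m_{[i,j]}\le k_{[i+1,j+1]}$.
\end{enumerate}
Condition (i) for all $j<n$ is equivalent to $m_{[1,j]}\le k_{[1,j]}$ for all $j<n$. If $k_1\le\dots\le k_n$, then (ii) is automatic.

\begin{theorem}\label{thm:products}
For all $k_1,\dots,k_n\ge0$, in any order,
$$\phi(A_{k_1}\cdots A_{k_n})=\sum_{m\text{ admissible}}h_{m_1}\cdots h_{m_n}.$$
\end{theorem}
\begin{proof}
Exchange $U$ and $D$, and apply \eqref{eq:rec} to $D^{k_1}U^{k_1}\cdots D^{k_n}U^{k_n}$. Its brackets correspond to pairs $i\le j<n$ together with an integer $0\le t<\min(k_i,k_{j+1})$, through
$$Q=U^t\,D^{k_{i+1}}U^{k_{i+1}}\cdots D^{k_j}U^{k_j}\,D^t,\qquad \phi(Q)=\phi(A_tA_{k_{i+1}}\cdots A_{k_j}).$$
Brackets are disjoint exactly when their intervals $[i,j]$ are.

By induction on $n$, the moment is thus the sum of $h_{m_1}\cdots h_{m_n}$ over the following data. We split $\{1,\dots,n-1\}$ into intervals $[i,j]$. On each of them, either $i=j$ and $m_j=0$, or $(m_i,\dots,m_j)$ is admissible for $(t,k_{i+1},\dots,k_j)$ with some $t$ as above. The last entry $m_n$ completes the sum to $N+1$.

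For an interval $[i,j]$ put $t=m_{[i,j]}-k_{[i+1,j]}-1$. Then $t<k_i$ and $t<k_{j+1}$ are the inequalities in (i) and (ii). The inequalities
$$m_{[i,s]}\le t+k_{[i+1,s]}\qquad(i\le s<j)$$
say that no index larger than $i$ satisfies (i) for $j$. They force $t\ge0$, unless $i=j$ and $m_j=0$. When all these inequalities hold and $i\le j'<j$, the largest index in (i) for $j'$ is at least $i$. That index and condition (ii) are then the same for $(k_1,\dots,k_n)$ as for $(t,k_{i+1},\dots,k_j)$.

So the intervals can be read off from $m$, from right to left, starting at $j=n-1$. It follows that each admissible sequence occurs exactly once, and no other sequence occurs.
\end{proof}

\begin{corollary}\label{cor:power}
Formula \eqref{eq:power} holds for all $k,n\ge1$. In particular, if $\mu$ is uniform on the disc of radius $\varrho$, then
$$\phi\big[\big(Z^k(Z^*)^k\big)^n\big]=\frac{(n+\varrho^2)(n+2\varrho^2)\cdots(n+nk\varrho^2)}{(nk+1)!}.$$
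\end{corollary}
\begin{proof}
By Raney's lemma \cite{Raney}, exactly one of the $n$ cyclic rotations of a sequence with sum $nk+1$ satisfies $m_{[1,j]}\le jk$ for all $j<n$. This gives \eqref{eq:power}. For the disc, $H(z)=(1-\varrho^2z)^{-1/\varrho^2}$.
\end{proof}

Letting $\varrho\to0$ gives \eqref{eq:sniady}, and $\varrho=1$ gives the Fuss--Catalan numbers.

\subsection{The largest moments}
We now regard $\phi(w)$ as the polynomial in $h_2,h_3,\dots$ given by Theorem \ref{thm:main}. The coefficients of $\log H$ are the moments of $|\zeta|^2$. So, as $\mu$ varies, any finitely many of these variables fill a set with nonempty interior. The polynomial is therefore determined by $w$, and identities valid for all $\mu$ are identities of polynomials. We write $p\preceq q$ if $q-p$ has nonnegative coefficients. This implies $p\le q$ for each $\mu$.

A \emph{configuration} is a cyclic sequence of intervals $R_i=[a_i,b_i]$ with integer endpoints and $a_{i+1}\le b_i$. It stands for the word $\prod_iU^{b_i-a_i}D^{b_i-a_{i+1}}$, whose $i$-th ascent covers the heights $R_i$. It is \emph{nested} if any two of its intervals are comparable under inclusion.

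\begin{theorem}\label{thm:sym}
If the lengths $k_i=b_i-a_i$ are positive, then
$$\phi(R_1,\dots,R_n)\preceq\phi(A_{k_1}\cdots A_{k_n}),$$
with equality for nested configurations.
\end{theorem}
\begin{proof}
If $a_j<b_{j-1}$, we may \emph{raise} $R_j$, that is, replace it by $R_j+1$. This turns the word $PDU^{k_j}$ into $DPU^{k_j}$. In \eqref{eq:comm}, a negative term needs a step of $P$ from height $b_j$ to $b_j+1$, and a positive term needs a step from $a_j$ to $a_j+1$. If the step belongs to $R_i$, both kinds of term give the same two cyclic words. Hence raising $R_j$ changes $\phi$ by
\begin{equation}\label{eq:raise}
\sum_{i\ne j}\varepsilon_i\;\phi\big(R_{j+1},\dots,R_{i-1},[a_i,b_j]\big)\;\phi\big(R_{i+1},\dots,R_{j-1},[a_j+1,b_i]\big),
\end{equation}
where $\varepsilon_i=\one(R_i\supseteq[b_j,b_j+1])-\one(R_i\supseteq[a_j,a_j+1])$ and terms with $\varepsilon_i=0$ are omitted. Note that $\varepsilon_i$ is the change in the length of $R_i\cap R_j$.

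Let $a=\min a_i$, and let $R=[a,b]$ be the shortest of the intervals with left end $a$. A \emph{move} raises all copies of $R$, in increasing order of their indices. Each raising is allowed, since $b_{j-1}\ge a+1$. We claim that a move does not decrease $\phi$ in the order $\preceq$, and that it preserves both $\phi$ and nestedness if the configuration is nested. We prove this by induction on $n$. For $n=1$ the sum \eqref{eq:raise} is empty.

If $R_i\ne R$, then either $a_i>a$, or $a_i=a$ and $b_i>b$. In both cases $\varepsilon_i\ge0$. In a nested configuration all intersections already have maximal length, so $\varepsilon_i=0$ and nestedness persists.

Now let $R_j=R_{j'}=R$ with $j<j'$. This pair contributes with sign $-1$ when $R_j$ is raised, and with sign $+1$ when $R_{j'}$ is raised. The two terms share the factor
$$\phi\big(R_{j'+1},\dots,R_{j-1},[a+1,b]\big),$$
because none of these intervals changes in the meantime. The other factor is $\phi(R_{j+1},\dots,R_{j'-1},R)$, taken before a move of this shorter configuration in the first term and after it in the second. By induction the two terms add up to something $\succeq0$, and to $0$ in the nested case. This proves the claim.

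Perform moves until all left ends equal the original $\max a_i$. The word is then $A_{k_1}\cdots A_{k_n}$.
\end{proof}

For the last step we need a positivity property, which is proved in Section \ref{sec:pos}.

\begin{theorem}\label{thm:pos}
Let $Z$ be $T$ or the circular operator, let $k,r\ge1$, and put $A=A_k$ and $B=A_{k+1}$. There is a finite positive measure $M_r$ on $[0,\|A\|]^r$ such that
$$\phi(A^{g_1}B\cdots A^{g_r}B)=\int a_1^{g_1}\cdots a_r^{g_r}\dd M_r\qquad\text{for all integers }g_i\ge0 .$$
\end{theorem}

\begin{theorem}\label{thm:max}
Let $w$ be a balanced word with $n\ge1$ peaks, and write $|w|=nk+r$ with $0\le r<n$.
\begin{enumerate}
\item[(a)] Some product $w'$ of $n-r$ factors $A_k$ and $r$ factors $A_{k+1}$ satisfies $\phi(w)\preceq\phi(w')$.
\item[(b)] If $Z$ is $T$ or the circular operator, then $\phi(w)\le\phi(A_k^{n-r}A_{k+1}^r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
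(a) By Theorem \ref{thm:sym} we may assume $w=A_{k_1}\cdots A_{k_n}$ with all $k_i\ge1$. Let $L=\max k_i$, and suppose that $\min k_i\le L-2$. Put $R_i=[0,k_i]$ if $k_i<L$, and $R_i=[-1,L-1]$ if $k_i=L$. This configuration is nested, so its moment equals $\phi(w)$. Its descents have lengths
$$l_i=\min(k_i,L-1)+\one(k_{i+1}=L)\ge1 .$$
Exchanging $U$ and $D$ and applying Theorem \ref{thm:sym} again, we get
$$\phi(A_{k_1}\cdots A_{k_n})\preceq\phi(A_{l_1}\cdots A_{l_n}).$$

Think of $k_i$ as a base $\min(k_i,L-1)$ that carries a mark when $k_i=L$. Passing from $(k_i)$ to $(l_i)$ shifts every mark one place to the left. If all marks land on bases equal to $L-1$, then the bases and $\sum k_i^2$ are unchanged. Otherwise $\sum k_i^2$ decreases. Some base is at most $L-2$, so a decrease occurs within $n$ steps. Repeating this, we reach a sequence whose entries differ by at most $1$.

(b) For $r=0$ this follows from (a). Otherwise $w'$ is a rotation of $A^{g_1}B\cdots A^{g_r}B$ with $\sum g_i=G=n-r\ge1$. Theorem \ref{thm:pos}, the inequality of arithmetic and geometric means, and the trace property give
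$$\phi(w')\le\sum_i\frac{g_i}{G}\int a_i^G\dd M_r=\phi(A^GB^r).\qedhere$$
\end{proof}

\begin{remark}
If $r\in\{0,1,n-1\}$, then $w'$ is unique up to rotation, so the inequality in (b) holds coefficientwise and for every $\mu$. For other $r$ we do not know whether it holds for every $\mu$. It can fail coefficientwise: Theorem \ref{thm:products} gives
$$\phi(A_1^2A_2^2)-\phi\big((A_1A_2)^2\big)=h_2h_5+h_2h_4+h_2^2h_3-h_3h_4-h_3^2 .$$
\end{remark}

\section{Formulas involving multinomial coefficients}\label{sec:multi}
Let $Z=T$. By \cite[Lemma 2.4]{DH}, the number $(N+1)!\,\phi(w)$ is the sum, over $\pi\in\NC_2(w)$, of the number of linear extensions of the tree of $\pi$. Comparing this with \eqref{eq:allT} gives an identity for each word.

\begin{example}
Let $n=2$ and $K=\min(k_1,l_1,k_2,l_2)$. Let $\alpha$ be the difference in height between the two peaks, and $\gamma$ that between the two valleys. Then $N=2K+\alpha+\gamma$, and the identity is a classical one:
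$$\sum_{p+q=K}\binom{2p+\alpha}{p}\binom{2q+\gamma}{q}=\sum_{j=0}^{K}\binom{N+1}{j}.$$
\end{example}

\begin{example}
Let $n=3$, and rotate \eqref{eq:word} so that its third peak is a highest one. Let $p_i$ be the height of the $i$-th peak, let $v_i=p_i-l_i$, and put $q=\min(p_1,p_2)$. In Proposition \ref{prop:rec}, the first two peaks lie either in no common bracket or in a common one. This gives
\begin{multline*}
(N+1)!\,\phi(w)=\sum_{a=0}^{\min(k_1,l_1)}\ \sum_{b=0}^{\min(k_2,l_2)}\binom{N+1}{a,\,b,\,\bullet}\\
+\sum_{t=\max(v_2,v_3)+1}^{q}\ \sum_{a=0}^{q-\max(v_1,t)}\binom{N+1}{a,\ p_1+p_2-v_1-t+1-a,\ \bullet},
\end{multline*}
where $\bullet$ completes the sum to $N+1$. For $w=(TT^*)^3$ the two sums are $21$ and $6$.
\end{example}

\begin{example}
Among the words with $N=6$ and $n=4$, the largest value of $7!\,\phi(w)$ is $7!\,\phi(A_1^2A_2^2)=1695$. The alternating arrangement gives $7!\,\phi((A_1A_2)^2)=1534$.
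\end{example}

\section{Technical results}\label{sec:tech}

\subsection{Proof of Theorem \ref{thm:comm}}\label{sec:loop}
Let $X$ be a $d\times d$ matrix of independent centered complex Gaussians of variance $1/d$. We use its Schur decomposition \cite[Chapter 6]{HKPV}: $X$ is unitarily conjugate to $\diag(\lambda)+T_d$, where $\lambda$ is independent of $T_d$ and has density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2e^{-d\sum|\lambda_i|^2}$.

Evaluate words at $U=X$ and $D=X^*$, and put $V=X^cP-PX^c$. Let $\Xi(X)$ be the left-hand side of \eqref{eq:comm} minus its right-hand side, with $\tr$ in place of $\phi$. The left-hand side is $\tr(X^*V)$.

Let $\partial_{ij}$ be the holomorphic derivative in $X_{ij}$. For a word $W$,
$$\sum_{i,j}\partial_{ij}W_{ij}=\sum_{W=W_1UW_2}\Tr W_1\Tr W_2 .$$
When we apply this to $V$, the terms that differentiate $X^c$ cancel by cyclicity of the trace. Hence
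$$\Xi(X)=\frac1d\sum_{i,j}\Big(\overline{X_{ij}}\,V_{ij}-\frac1d\,\partial_{ij}V_{ij}\Big).$$

Let $g$ be a smooth compactly supported function of $(\Tr X,\dots,\Tr X^d)\in\C^d$. Since $\Tr(X^{s-1}V)=0$ for all $s\ge1$, we have $\sum V_{ij}\partial_{ij}g=0$. Gaussian integration by parts now gives $\E[g\,\Xi(X)]=0$. So $\Xi(X)$ has conditional expectation zero given the multiset of eigenvalues.

As $\Xi$ is unitarily invariant, this says that the symmetrization of the polynomial $\lambda\mapsto\E\,\Xi(\diag(\lambda)+T_d)$ vanishes almost everywhere, and hence everywhere. Integrating against $\mu^{\otimes d}$ gives $\E\,\Xi(Z_d)=0$.

It remains to see that expectations of products of traces factorize in the limit. The columns of $Z_d$ are independent, and resampling one of them is a perturbation of rank at most one. It changes the normalized trace of a word of length $L$ by at most $\frac{2L}d\max(\|Z_d\|,\|Z_d'\|)^L$, where $Z_d'$ is the resampled matrix. All moments of $\|Z_d\|$ are bounded in $d$, since this is true of $\|X\|$ and $T_d$ is a conditional expectation of $X$. By the Efron--Stein inequality the normalized trace has variance $O(1/d)$. Letting $d\to\infty$ proves \eqref{eq:comm}. \qed

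\subsection{Two consecutive powers}
From now on $k\ge1$ is fixed, $A=A_k$ and $B=A_{k+1}$. We identify a bounded Borel function $f$ with the operator $f(A)$.

\begin{lemma}\label{lem:AB}
If $P=f_0Bf_1\cdots Bf_j$, then
\begin{equation}\label{eq:AB}
\phi\big(P(BA-AB)\big)=\sum_{P=P_1BP_2}\big[\phi(AP_1B)\phi(AP_2)-\phi(AP_1)\phi(ABP_2)\big],
\end{equation}
where the sum runs over the $j$ displayed letters $B$.
\end{lemma}
\begin{proof}
By linearity and bounded strong approximation, we may assume that $P$ is a word in $A$ and $B$. Put $S=U^kD^{k+1}U^{k+1}D^k$, which is selfadjoint.

Apply \eqref{eq:comm} with $c=k+1$ to the word $D^kPU^kD^k$. Its path never reaches height $-k-1$, so there are no positive terms. It steps from $0$ to $1$ exactly once inside each factor $B$. Therefore
$$\phi(PAB)=\phi(PS)+\sum_{P=P_1BP_2}\phi(AP_1)\phi(ABP_2).$$
The same identity for $P^*$ gives, after taking adjoints,
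$$\phi(PBA)=\phi(PS)+\sum_{P=P_1BP_2}\phi(AP_2)\phi(AP_1B).$$
Subtracting the two identities proves the lemma.
\end{proof}

The next lemma uses the inverse of $z\mapsto z^ke^{-z}$, a function of Lambert type that also underlies the analysis of $T^k$ in \cite{DH2}.

\begin{lemma}\label{lem:beta}
Let $Z=T$. The law $\nu$ of $A$ has no atoms, and there is a finite positive measure $\rho$ on $(0,\infty)$ such that
$$\phi(fB)=\iint f(a)\,\frac{a}{1+sa}\dd\rho(s)\dd\nu(a)$$
for every bounded Borel function $f$.
\end{lemma}
\begin{proof}
\emph{A Pick function.} Put $t_0=(k/e)^k$. The Schwarz--Christoffel map $z\mapsto k\log z-z$ takes the lower half-plane conformally onto
$$\{\im\omega>-k\pi\}\setminus(-\infty,\log t_0].$$
The ray $[k,\infty)$ goes to the upper side of the slit. For $\im t>0$ let $z(t)$ be the preimage of $\log t$, and put $u(t)=1/z(t)$. Then $t=z^ke^{-z}$ and $\im u>0$. The function $u$ extends continuously to the nonzero reals, and it is real on $(0,t_0]$.

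Writing $z=|z|e^{-i\vartheta}$, we have $|z|\sin\vartheta-k\vartheta=\arg t\in[0,\pi]$. Hence $|z|\ge k$ and $|\im z|\le(k+1)\pi$. Also $|\log|t||=O(|z|)$. So $u$ is bounded, it tends to $0$ at $t=0$, and $\im u=O(1/\log^2|t|)$ at $0$ and at $\infty$. In particular $\im u(s)/|s|$ is integrable on the real line.

The Nevanlinna representation of $u$ therefore reads
$$u(t)=\frac1\pi\int_{-\infty}^\infty\frac{t}{s-t}\,\frac{\im u(s)}{s}\dd s=\sigma(t)+\theta(t),$$
where
$$\sigma(t)=\int\frac{ta}{1-ta}\dd\nu(a),\qquad \theta(t)=\int\frac{t}{t+s}\dd\rho(s).$$
Here $\rho$ has density $\im u(-s)/(\pi s)$ on $(0,\infty)$. For the moment, $\nu$ denotes the image under $s\mapsto1/s$ of the measure with density $\im u(s)/(\pi s)$ on $(t_0,\infty)$. Both measures are finite, positive and without atoms.

\emph{Moments.} Put $I_n(F)=\frac1\pi\int_{t_0}^\infty s^{-n-1}\im F(s)\dd s$, so that $I_n(u)=\int a^n\dd\nu$. As $s$ runs from $t_0$ to $\infty$, the point $z(s)$ runs from $k$ to $-\infty-ik\pi$. This curve and its mirror image form a Hankel contour $\Gamma$ around $0$, which we orient counterclockwise. With $t=z^ke^{-z}$ and $n,p\ge1$, integration by parts gives
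\begin{equation}\label{eq:hankel}
\begin{split}
I_n\Big(\frac{u^p}{p}\Big)&=-\frac1{2\pi i}\int_\Gamma\frac{z^{-p}}{p}\,\frac{\mathrm dt}{t^{n+1}}\\
&=\frac1{2\pi i\,n}\int_\Gamma\frac{e^{nz}\dd z}{z^{nk+p+1}}=\frac1n[z^{nk+p}]e^{nz}.
\end{split}
\end{equation}
For $n=0$ and $p=1$, truncate the first integral at conjugate points and use $\mathrm dt/t=(k/z-1)\dd z$. This gives $I_0(u)=1$. By \eqref{eq:power}, the measure $\nu$ has the same moments as $A$, so it is the law of $A$.

\emph{The moments $\phi(A^{n-1}B)$.} Let $\sigma_p(t)=\sum_{n\ge1}\frac{t^n}{n}[z^{nk+p}]e^{nz}$, so that $\sigma_1=\sigma$. Let $\chi_p(t)$ be the sum of $t^n/(m_1!\cdots m_n!)$ over all $n\ge1$ and all sequences with $m_{[1,j]}\le jk$ for $j<n$ and $m_{[1,n]}=nk+p$. These sequences describe the first entrance into $(0,\infty)$ of a random walk whose steps are Poisson variables minus $k$. The Spitzer--Baxter identity \cite[Section XVIII.3]{Feller} for this walk states that
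$$-\log\Big(1-\sum_{p\ge1}\chi_p\,y^p\Big)=\sum_{p\ge1}\sigma_p\,y^p .$$
Hence $\chi_2=\sigma_2-\sigma^2/2$. On the other hand, $\chi_2=\sum_n\phi(A^{n-1}B)\,t^n$ by Theorem \ref{thm:products}.

The function $\sigma$ is holomorphic off $[t_0,\infty)$. It is bounded on the left half-plane by its definition. On the right half-plane it is bounded and continuous up to the cut, because $\sigma=u-\theta$ for $\im t>0$ and $\sigma(\bar t)=\overline{\sigma(t)}$. Cauchy's formula thus gives $[t^n]\sigma^2=I_n(\sigma^2)$ for $n\ge1$.

On the cut $\theta$ is real, so $\im(u^2-\sigma^2)=2\theta\im u$ there. Together with \eqref{eq:hankel} this yields
$$\phi(A^{n-1}B)=I_n\Big(\frac{u^2-\sigma^2}{2}\Big)=\int a^{n}\,\theta(1/a)\dd\nu(a).$$
This is the assertion for $f(a)=a^{n-1}$, and the general case follows by approximation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}\label{sec:pos}
\emph{The circular operator.} Here $\phi(w)=\#\NC_2(w)$. Write $B=U^k\cdot UD\cdot D^k$. Lines join letters at the same level, so the $2r$ middle letters of the factors $B$ are paired among themselves. Their noncrossing pairings correspond bijectively to the noncrossing partitions $\tau$ of the $r$ intervening stretches $D^kA^{g_i}U^k$. The other letters are paired within the blocks of $\tau$. Therefore, with $\nu$ the law of $A$,
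$$\phi(A^{g_1}B\cdots A^{g_r}B)=\sum_\tau\prod_{V\in\tau}\int a^{\sum_{i\in V}(g_i+1)}\dd\nu(a),$$
which has the required form.

\emph{The operator $T$: a positive model.} Take $\nu$ and $\rho$ from Lemma \ref{lem:beta}, and put
$$\kappa(a_1,\dots,a_j)=\int\prod_{i=1}^j\frac{a_i}{1+sa_i}\dd\rho(s).$$
For each $j$ this function is nonnegative and bounded on $[0,\|A\|]^j$. We define a functional $\psi$ on cyclic words by a moment--cumulant formula in the sense of Speicher \cite{Speicher}.

Write the word $f_1B\cdots f_rB$ on a circle. A noncrossing partition $\tau$ of the letters $B$ cuts the disc into regions, and a block with $j$ elements borders $j$ distinct regions. Give each region $W$ a variable $a_W$, and let $W(i)$ be the region containing $f_i$. Put $\psi(f)=\int f\dd\nu$ and
$$\psi(f_1B\cdots f_rB)=\sum_\tau\int\prod_{i=1}^rf_i(a_{W(i)})\prod_{V\in\tau}\kappa(a_W:W\text{ borders }V)\prod_W\mathrm d\nu(a_W).$$
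This is the integral of $f_1\otimes\dots\otimes f_r$ against a finite positive measure. It therefore suffices to prove that $\psi=\phi$.

\emph{The model satisfies \eqref{eq:AB}.} In the cyclic word $PB$, let $a$ and $a'$ be the variables of the regions containing the first and the last function of $P$. The commutator multiplies the integrand by $a-a'$. This vanishes if the extra letter $B$ is a singleton. Otherwise its block carries a factor $\kappa(a,\mathbf b,a')$, with $\mathbf b$ possibly empty, and the definition of $\kappa$ gives
$$(a-a')\,\kappa(a,\mathbf b,a')=aa'\big[\kappa(a,\mathbf b)-\kappa(\mathbf b,a')\big].$$

For the first term, delete the extra $B$ and write $P=P_1BP_2$ at the last remaining letter of its block. The partition splits into a partition for $P_1B$ and one for $P_2$, and every such pair occurs exactly once. The factors $a$ and $a'$ insert one $A$ into each piece, which gives $\psi(AP_1B)\psi(AP_2)$. For the second term, cut at the first letter of the block instead. This gives $\psi(AP_1)\psi(ABP_2)$.

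\emph{Uniqueness.} Put $\Delta=\phi-\psi$. By Lemma \ref{lem:beta}, $\Delta$ vanishes on words with at most one $B$. Let $r\ge2$, and assume that it vanishes on words with fewer than $r$ letters $B$.

By \eqref{eq:AB}, the value of $\Delta$ on a word with $r$ letters $B$ is unchanged when $A$ is moved across a $B$. The same then holds for polynomials in $A$ and, by approximation, for bounded Borel functions. Hence
\begin{equation}\label{eq:diag}
\Delta(f_1B\cdots f_rB)=\Delta(f_1\cdots f_r\,B^r)=\int f_1\cdots f_r\,\delta\dd\nu
\end{equation}
for some bounded function $\delta$. We must show that $\delta=0$.

Fix $\eta>0$ and an interval $J\subset[\eta,\infty)$ of length $\epsilon$. Let $p$ and $q$ be the indicators of disjoint Borel sets $E,F\subset J$, and take $P=(pB)^rq$. Subtract \eqref{eq:AB} for $\psi$ from \eqref{eq:AB} for $\phi$. Only factors with $r$ letters $B$ can differ. One of these contains both $p$ and $q$, so it contributes nothing by \eqref{eq:diag}. What remains is
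\begin{equation}\label{eq:key}
\Delta\big(P(BA-AB)\big)=\int_Ea\,\delta(a)\dd\nu(a)\ \int_Fa\dd\nu(a).
\end{equation}

We now bound the left-hand side, writing $C$ for constants that depend only on $k$ and $r$. In the formula for $\psi$, the functions $p$ and $q$ must lie in different regions. This gives
$$\psi(pBqB)\le C\nu(E)\nu(F),\qquad \big|\psi\big(P(BA-AB)\big)\big|\le C\epsilon\,\nu(E)\nu(F).$$
Next, $\|pBq\|_2^2=\phi(pBqB)=\psi(pBqB)$, by \eqref{eq:diag} if $r=2$ and by the inductive hypothesis if $r>2$. Replacing $A$ by $A-a_0$ with $a_0\in J$ shows that $\|q(BA-AB)p\|_2\le2\epsilon\|pBq\|_2$. The Cauchy--Schwarz inequality now gives
\begin{align*}
\big|\phi\big(P(BA-AB)\big)\big|&=\big|\phi\big((pB)^{r-1}\cdot pBq\cdot q(BA-AB)p\big)\big|\\
&\le C\epsilon\,\nu(E)\nu(F).
\end{align*}

If $\nu(F)>0$, then \eqref{eq:key} yields
$$\Big|\int_Ea\,\delta(a)\dd\nu(a)\Big|\le C\epsilon\,\eta^{-1}\nu(E).$$
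Since $\nu$ has no atoms, any subset of $J$ of positive measure splits into two parts of positive measure, and each part can serve as $F$ for the other. So the estimate holds for all Borel sets $E\subset J$. It follows that $|a\,\delta(a)|\le C\epsilon/\eta$ for $\nu$-almost every $a\ge\eta$. Letting $\epsilon\to0$ and then $\eta\to0$ gives $\delta=0$, which completes the induction. \qed

\end{document}
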